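# The half-gap theorem for PT-symmetric perturbations, with sharp bounds on spectral subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a self-adjoint operator $A$ commute with a unitary involution $J$, and let $d$ be the distance between its even and odd spectra. We prove that $A+V$ is similar to a self-adjoint operator for every $J$-self-adjoint $V$ with $\|V\|<d/2$. This strengthens the reality theorem of Caliceti, Graffi and Sjöstrand and solves a problem of Albeverio, Motovilov and Shkalikov, who obtained $d/\pi$. It is a special case of a theorem on unbounded perturbations under an optimal local gap condition, which allows $d=0$. We also bound the metric operator. The method gives the sharp bound $\theta\le\pi\|V\|/(2d)$ on the rotation of spectral subspaces under self-adjoint perturbations, which solves the subspace perturbation problem of Kostrykin, Makarov and Motovilov.

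## 1. Background and results

Let $\mathcal H$ be a complex Hilbert space, with inner product linear in the first variable. Let $J=J^*=J^{-1}\ne\pm1$ and $\mathcal H_\pm=\ker(J\mp1)$. Let $A$ be a possibly unbounded self-adjoint operator commuting with $J$, with spectral measure $E_A$. Put
$$\sigma_\pm=\sigma(A|_{\mathcal H_\pm}),\qquad d=\operatorname{dist}(\sigma_+,\sigma_-).$$
A bounded $V$ is *$J$-self-adjoint* if $JV$ is self-adjoint. In PT-symmetric quantum mechanics, $J$ is the parity and $V$ is a potential with $V(-x)=\overline{V(x)}$.

A *metric* for an operator $L$ is a bounded positive operator $G$ such that $(JG)^2=1$ and $L$ is self-adjoint for the inner product $\langle G\cdot,\cdot\rangle$. In that case $G^{-1}=JGJ$, and $G^{1/2}LG^{-1/2}$ is self-adjoint in $\mathcal H$. In particular $\sigma(L)\subset\mathbb R$.

### 1.1 Previously known results

**Reality of the spectrum.** Caliceti, Graffi and Sjöstrand [1, Theorem 1.2] assume that $A$ is bounded below and has simple discrete spectrum with all gaps at least $2\delta$. They prove $\sigma(A+V)\subset\mathbb R$ for $J$-self-adjoint $V$ with $\|V\|<\delta$. In [2] they allow multiple eigenvalues of definite parity, for odd imaginary potentials. Langer and Tretter [3] gave a Krein space approach.

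**Similarity.** The best result I know for arbitrary $\sigma_\pm$ is due to Albeverio, Motovilov and Shkalikov [4, Theorem 5.8]. Suppose $V$ is $J$-self-adjoint, $JV=-VJ$, and $\|V\|<d/\pi$. Then $A+V$ is similar to a self-adjoint operator, and the maximal angle $\theta$ between unperturbed and perturbed spectral subspaces satisfies
$$\sin2\theta\le\pi\|V\|/d. \tag{1}$$
They reach $d/2$ when one of $\sigma_\pm$ lies in a single gap of the other. For the general case they write: "The question whether this is true for $d/\pi\le\|V\|<d/2$ remains an open problem."

The paper [5] gives further angle bounds, assuming that uniformly definite reducing subspaces exist. It also refers to earlier sufficient conditions of Veselić [6]. For bounded perturbations of the one-dimensional harmonic oscillator, a basis property up to $d/2$ is proved in [7].

**Self-adjoint perturbations.** Kostrykin, Makarov and Motovilov [8] raised the question whether $V=V^*$ and $\|V\|<d/2$ imply $\theta<\pi/2$. After work including [9], Seelmann [10] proved this for $\|V\|<0.4548\ldots d$. He lists both the optimal constant and the optimal bound on $\theta$ as open problems.

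### 1.2 New results

A *gap function* is a Borel function $g:\sigma(A)\to[0,\infty)$ such that
$$g(a)+g(b)\le|a-b|\qquad(a\in\sigma_+,\ b\in\sigma_-). \tag{2}$$
Examples are $g\equiv d/2$, and $g(a)=\frac12\operatorname{dist}(a,\sigma_\mp)$ for $a\in\sigma_\pm$. Put $R=g(A)$.

**Theorem 1.** *Let $g$ be a gap function, $0\le\kappa<1$ and $q=\frac{1+\kappa}{1-\kappa}$.*

**(a)** *If $Z$ is $J$-self-adjoint and $\|Z\|\le\kappa$, then the form sum $L=A+R^{1/2}ZR^{1/2}$, defined in §2.1, has a metric $G$ with $q^{-1}\le G\le q$.*

**(b)** *The same holds for the operator sum $L=A+V$ on $\operatorname{Dom}A$, provided $JV$ is symmetric on $\operatorname{Dom}A$ and $\|Vx\|\le\kappa\|Rx\|$ there.*

**(c)** *Condition (2) is optimal. Suppose instead that $g(a)+g(b)>|a-b|$ and $g(a),g(b)>0$, where $a$ and $b$ are eigenvalues of $A|_{\mathcal H_+}$ and $A|_{\mathcal H_-}$. Then some $J$-self-adjoint $Z$ of rank at most two, with $\|Z\|<1$, produces non-real eigenvalues.*

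Theorem 1 contains [1, Theorem 1.2], since $d\ge2\delta$ there. It needs no discreteness, simplicity, semiboundedness or uniform gap, and it allows unbounded perturbations. Taking $g\equiv d/2$ solves the problem of [4], without the assumption $JV=-VJ$.

The maximal angle between two subspaces with orthogonal projections $P,Q$ is $\arcsin\|P-Q\|$.

**Theorem 2.** *Let $d>0$ and let $V$ be $J$-self-adjoint with $v=\|V\|<d/2$. Then $L=A+V$ has a unique metric $G$. The spaces $\mathcal L_\pm=\ker(JG\mp1)$ are the spectral subspaces of $L$ for the closed $v$-neighbourhoods of $\sigma_\pm$. The maximal angle $\theta$ between $\mathcal H_\pm$ and $\mathcal L_\pm$ satisfies $\|G\|=\tan(\frac\pi4+\theta)$. Moreover:*

**(a)** $\theta\le\dfrac{\pi v}{2d}$.

**(b)** *If $v\le d/12$, then $\|G\|\le e^{\pi v/d}$. Equality is attained for every such $v$.*

**(c)** *$\cos2\theta\ge\frac12\sqrt{1-4v^2/d^2}$, and hence $\|G\|\le4(1-4v^2/d^2)^{-1/2}$. For every $v$ there is an example with $\cos2\theta=\sqrt{1-4v^2/d^2}$.*

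*At the endpoint $v=d/2$ the spectrum is still real, but similarity can fail.*

Part (a) improves (1) throughout the range $0<v<d/\pi$ where (1) applies.

**Theorem 3.** *Let $A$ be self-adjoint with $\sigma(A)=\sigma_+\cup\sigma_-$ and $d=\operatorname{dist}(\sigma_+,\sigma_-)>0$. Let $V=V^*$ with $v=\|V\|<d/2$. Let $P=E_A(\sigma_+)$, and let $Q$ be the spectral projection of $A+V$ for the open $d/2$-neighbourhood of $\sigma_+$. Then*
$$\|P-Q\|\le\sin\frac{\pi v}{2d}.$$
*Equality is attained for every $v<d/2$.*

This settles both problems listed in [10]. I do not determine the exact optimal bound on $\|G\|$ for $d/12<v<d/2$, and I do not claim that $q$ in Theorem 1 is optimal.

**Sources of the methods.** Section 2 uses a monotonicity argument in the spirit of Löwner's theory; for its indefinite version see Ando [13]. Lemma 5 combines the classical Sturm–Hurwitz sign-change argument with a comparison function of the kind used for the Bohr–Favard and Kolmogorov inequalities. Lemma 6 sharpens the linear estimate of Bhatia, Davis and McIntosh [12]. The reflection in §5 is the device of Davis and Kahan [11]. The proofs below use only standard operator theory.

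## 2. Proof of Theorem 1

### 2.1 The form sum

By (2), $g(a)\le|a|+c$ for some constant $c$. Let $\mathcal Q=\operatorname{Dom}|A|^{1/2}$, with anti-dual $\mathcal Q^*\supset\mathcal H$. Then $R^{1/2}$ is bounded as a map $\mathcal Q\to\mathcal H$ and as a map $\mathcal H\to\mathcal Q^*$. We define $L$ as the restriction of
$$A+R^{1/2}ZR^{1/2}:\mathcal Q\to\mathcal Q^*$$
to the vectors whose image lies in $\mathcal H$.

Put $W_z=R(A-z)^{-1}$ and $F_z=R^{1/2}(A-z)^{-1}$. Since $\|W_{\pm iy}\|\le\sqrt{1+c^2/y^2}$, we can fix $y>0$ with $\kappa\|W_{\pm iy}\|<1$. For $z=\pm iy$, direct multiplication in the scale $\mathcal Q\subset\mathcal H\subset\mathcal Q^*$ gives
$$T_z:=(L-z)^{-1}=(A-z)^{-1}-F_zZ(1+W_zZ)^{-1}F_z. \tag{3}$$
Using $Z^*=JZJ$ and $Z(1+W_zZ)^{-1}=(1+ZW_z)^{-1}Z$, we obtain
$$T_z^*=JT_{\bar z}J. \tag{4}$$

### 2.2 Normalising a positive operator

**Lemma 4.** *Let $D$ be bounded, positive and invertible, and let it commute with $J$. Suppose $H=H^*$ satisfies $D\le H\le q^2D$. Then there is $G$ with $q^{-1}\le G\le q$ and $(JG)^2=1$, such that $JG$ commutes with every bounded operator that commutes with $JH$.*

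*Proof.* The operator $T=JH$ is invertible and is self-adjoint for $\langle H\cdot,\cdot\rangle$. Form $C=\operatorname{sgn}T$ and $|T|$ in that inner product, and put $G=JC$. Then $C^2=1$, and $C$ has the required commutation property. Since $J=HT^{-1}$, we have $G=H|T|^{-1}$, so $G$ is positive in $\mathcal H$.

The operator $C$ is unitary for $\langle H\cdot,\cdot\rangle$. Therefore
$$GDG=C^*DC\le C^*HC=H\le q^2D.$$
Thus $\|D^{1/2}GD^{-1/2}\|\le q$, so the spectral radius of $G$ is at most $q$. Hence $G\le q$, and $G^{-1}=JGJ\le q$. ∎

### 2.3 A uniform bound for truncations

For $n\ge1$ let
$$\Sigma_\pm=\{a\in\sigma_\pm:|a|\le n,\ g(a)\ge1/n\},\qquad \Sigma=\Sigma_+\cup\Sigma_-,\qquad E_n=E_A(\Sigma).$$
Put $Z_n=E_nZE_n$ and $L_n=A+R^{1/2}Z_nR^{1/2}$.

In this subsection we work on $\operatorname{Ran}E_n$, where $A$, $R$ and $R^{-1}$ are bounded. By (2), $g$ vanishes on $\sigma_+\cap\sigma_-$. Hence $J=\pm1$ on $\operatorname{Ran}E_A(\Sigma_\pm)$.

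**A rational function adapted to the gaps.** For $a\in\Sigma$ let $I_a=(a-g(a),a+g(a))$. These intervals lie in a bounded set and have length at least $2/n$. So the closure $F$ of $\bigcup_{a\in\Sigma_-}I_a$ is a finite, possibly empty, union of disjoint intervals $[\alpha_j,\beta_j]$. By (2), $I_a\cap F=\emptyset$ for $a\in\Sigma_+$. Consequently no $\alpha_j$ or $\beta_j$ lies in any $I_a$ with $a\in\Sigma$.

Define
$$h(x)=\prod_j\frac{x-\beta_j}{x-\alpha_j}=1+\sum_j\frac{\nu_j}{\alpha_j-x},\qquad
\nu_j=(\beta_j-\alpha_j)\prod_{k\ne j}\frac{\alpha_j-\beta_k}{\alpha_j-\alpha_k}>0.$$
Then $\pm h>0$ on $I_a$ for $a\in\Sigma_\pm$. Also
$$\frac{h'(x)}{h(x)}=\int_F\frac{dt}{(t-x)^2}\quad(x\notin F),\qquad
\frac{h'(x)}{h(x)}=-\int_{\mathbb R\setminus F}\frac{dt}{(t-x)^2}\quad(x\in\operatorname{int}F).$$
If $x=a+u\in I_a$, the domain of integration misses $I_a$ in either case. So
$$\left|\frac{h'(x)}{h(x)}\right|\le\frac1{g(a)-u}+\frac1{g(a)+u}.$$
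Integrating over $|u|\le\kappa g(a)$ gives
$$q^{-2}\le\frac{h(a+\kappa g(a))}{h(a-\kappa g(a))}\le q^2\qquad(a\in\Sigma). \tag{5}$$
This bound does not depend on the number of intervals.

**Monotonicity.** For $Y=Y^*$ with $\|Y\|\le\kappa$, let $L(Y)=A+R^{1/2}YJR^{1/2}$. The self-adjoint operator $M_j=(\alpha_j-A)R^{-1}J$ satisfies $|M_j|\ge1$. Hence $M_j-Y$ is invertible, and
$$J(\alpha_j-L(Y))^{-1}=R^{-1/2}(M_j-Y)^{-1}R^{-1/2}.$$
Along a segment from $Y_0$ to $Y_1\ge Y_0$ in this ball, the derivative of $(M_j-Y)^{-1}$ is
$$(M_j-Y)^{-1}(Y_1-Y_0)(M_j-Y)^{-1}\ge0.$$
Since all $\nu_j$ are positive, $Jh(L(Y))$ is self-adjoint and nondecreasing in $Y$. Applying this to $-\kappa\le Z_nJ\le\kappa$ gives
$$D:=Jh(A-\kappa JR)\ \le\ Jh(L_n)\ \le\ Jh(A+\kappa JR)\ \le\ q^2D.$$
The last inequality is (5).

On $\operatorname{Ran}E_A(\Sigma_\pm)$, the operator $D$ is the function $|h(a\mp\kappa g(a))|$ of $A$. The points $a\mp\kappa g(a)$ are at distance at least $(1-\kappa)/n$ from all zeros and poles of $h$. So $D$ is bounded, positive and invertible, and it commutes with $J$.

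Lemma 4 with $H=Jh(L_n)$ now gives $G_n$ such that $q^{-1}\le G_n\le q$ and $JG_n$ commutes with $L_n$.

### 2.4 Proof of (a)

Extend $G_n$ by the identity on $\ker E_n$, where $L_n=A$. Then $JG_n$ commutes with $T_{n,z}=(L_n-z)^{-1}$ for $z=\pm iy$.

Let $E=E_A(\{g>0\})$. Replacing $Z$ by $EZE$ changes neither $L$ nor $L_n$. So we may assume that $Z_n\to Z$ strongly. By (3) and the Neumann series, $T_{n,z}\to T_z$ strongly. By (4), the adjoints also converge strongly.

Let $H$ be a cluster point of $(G_n)$ in the weak operator topology. Then $q^{-1}\le H\le q$. The two strong convergences allow passage to the limit in $JG_nT_{n,z}=T_{n,z}JG_n$. Thus $JH$ commutes with $T_{\pm iy}$.

Apply Lemma 4 again, with $D=q^{-1}$. We obtain $G$ such that $q^{-1}\le G\le q$, $(JG)^2=1$, and $JG$ commutes with $T_{\pm iy}$. By (4),
$$GT_z=JT_zJG=T_{\bar z}^*G.$$
So $L$ is symmetric for $\langle G\cdot,\cdot\rangle$. Since $L\pm iy$ are onto, $L$ is self-adjoint for this inner product. ∎

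### 2.5 Proof of (b) and (c)

**(b)** Let $\Pi_n=E_A([-n,n])$. The bounded self-adjoint operator $B_n=\Pi_nJV\Pi_n$ satisfies $B_n^2\le\kappa^2(R\Pi_n)^2$. Operator monotonicity of the square root gives $\pm B_n\le\kappa R\Pi_n$. Letting $n\to\infty$, we get
$$|\langle JVx,x\rangle|\le\kappa\|R^{1/2}x\|^2\qquad(x\in\operatorname{Dom}A).$$
So there is a $J$-self-adjoint $Z$ with $\|Z\|\le\kappa$ such that $\langle Vx,x'\rangle=\langle ZR^{1/2}x,R^{1/2}x'\rangle$ on $\operatorname{Dom}A$.

The corresponding form sum $L$ extends $A+V$. The operator $L-iy$ is injective, and $A+V-iy$ is onto because $\|V(A-iy)^{-1}\|<1$. Hence $L=A+V$, and (a) applies.

**(c)** Let $t=(b-a)/(g(a)+g(b))$ and choose $0<e<1-|t|$. On the span of the two normalised eigenvectors put
$$Z=\begin{pmatrix}t&e\\-e&-t\end{pmatrix},$$
and put $Z=0$ on the orthogonal complement. Then $JZ$ is self-adjoint and $\|Z\|=|t|+e<1$. The corresponding block of $L$ has equal diagonal entries $a+tg(a)=b-tg(b)$. Its eigenvalues are $a+tg(a)\pm ie\sqrt{g(a)g(b)}$. ∎

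## 3. A nonlinear Bohr–Favard inequality

Fix $d>0$ and an integer $N\ge1$, and put $\varepsilon=d/N$. Call a continuous function $r:\mathbb R\to\mathbb R$ *high-pass* if it has period $2\pi/\varepsilon$ and its Fourier coefficients at the frequencies $k\varepsilon$, $|k|<N$, vanish.

**Lemma 5.** *Let $r$ be high-pass, with values in $[-M,M]$. Let $\Psi$ be odd, continuous and strictly increasing on $[-M,M]$. If $\Psi\circ r$ is $\ell$-Lipschitz, then*
$$\Psi(|r(0)|)\le\frac{\pi\ell}{2d}.$$

*Proof.* We may assume $r(0)\ge0$. Suppose that $m=\Psi(r(0))>\pi\ell/(2d)$. Let $\phi$ be the $2\pi/d$-periodic function with
$$\phi(t)=m(1-2d|t|/\pi)\qquad(|t|\le\pi/d).$$
The function $r_*=\Psi^{-1}\circ\phi$ satisfies $r_*(t+\pi/d)=-r_*(t)$. Its frequencies are therefore odd multiples of $d$, and $u=r-r_*$ is high-pass.

The circle $\mathbb R/(2\pi/\varepsilon)\mathbb Z$ is the union of the $2N$ closed arcs $[j\pi/d,(j+1)\pi/d]$. On each arc, $\phi$ is linear with slope of modulus $2md/\pi>\ell$. So $\Psi\circ r-\phi$ is strictly monotone there, and $u$ has at most one zero on each arc. The zero $t=0$ belongs to two arcs. Hence $u$ has at most $2N-1$ zeros on the circle.

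The number of sign changes on a circle is even. So $u$ changes sign exactly at points $t_1,\dots,t_{2k}$ with $0\le k<N$. The function
$$p(t)=\prod_{j=1}^{2k}\sin\frac{\varepsilon(t-t_j)}2$$
is a trigonometric polynomial of degree $k$ in $\varepsilon t$. Thus $up$ has integral zero over the circle. But $up$ has constant sign and only finitely many zeros, a contradiction. ∎

**Rounding.** For a self-adjoint $B$ let $B_N=\varepsilon\lfloor B/\varepsilon\rfloor$, so that $\|B-B_N\|\le\varepsilon$. Let $B'$ also be self-adjoint, and let $\Delta,\Delta'$ be Borel sets at distance at least $d$. Take $x\in\operatorname{Ran}E_B(\Delta)$, $x'\in\operatorname{Ran}E_{B'}(\Delta')$ and a bounded operator $T$. Then
$$t\mapsto\operatorname{Re}\langle Te^{-itB_N}x,e^{-itB'_N}x'\rangle\quad\text{is high-pass.} \tag{6}$$
Indeed, $|a-b|\ge N\varepsilon$ implies $|\lfloor a/\varepsilon\rfloor-\lfloor b/\varepsilon\rfloor|\ge N$. Truncating $x$ and $x'$ spectrally exhibits the function in (6) as a uniform limit of trigonometric polynomials with frequencies $k\varepsilon$, $|k|\ge N$.

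## 4. Proof of Theorem 2

The examples that show sharpness are in §6.

### 4.1 The metric and the spectral subspaces

Put $\kappa=2v/d$. Theorem 1 with $g\equiv d/2$ provides a metric. Let $G$ be any metric. Then $GL=L^*G$, including domains. So $G$ preserves $\operatorname{Dom}A$, and $JG$ commutes with $L$. Since $JG$ is self-adjoint for $\langle G\cdot,\cdot\rangle$, the spaces $\mathcal L_\pm$ reduce $L$ in that inner product.

Let $\lambda\in\sigma(L|_{\mathcal L_+})$ and $\delta_\pm=\operatorname{dist}(\lambda,\sigma_\pm)$. Choose unit vectors $x_k\in\mathcal L_+\cap\operatorname{Dom}A$ with $(L-\lambda)x_k\to0$. We have $\langle Jx_k,x_k\rangle=\langle Gx_k,x_k\rangle>0$. So, along a subsequence, the squared norm of the $\mathcal H_+$-component of $x_k$ tends to some $p\ge1/2$. From $\limsup\|(A-\lambda)x_k\|\le v$ we get
$$p\delta_+^2+(1-p)\delta_-^2\le v^2.$$
If $\delta_+\ge\delta_-$, the left side is at least $(\delta_+^2+\delta_-^2)/2\ge d^2/4$, which is impossible. Hence $\delta_+<\delta_-$, and then $\delta_+\le v$.

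The same argument applies to $\mathcal L_-$. The two $v$-neighbourhoods are disjoint, so $\mathcal L_\pm$ are the stated spectral subspaces. They determine $JG$, so $G$ is unique.

Write $G=e^X$ with $X=X^*$, and put $\rho=\|X\|$. From $JGJ=G^{-1}$ we get $JX=-XJ$ and $JG=e^{-X/2}Je^{X/2}$. Therefore $\mathcal L_\pm=e^{-X/2}\mathcal H_\pm$, which is the graph of $-\tanh(X/2):\mathcal H_\pm\to\mathcal H_\mp$. It follows that
$$\tan\theta=\tanh(\rho/2),\qquad\sin2\theta=\tanh\rho,\qquad\|G\|=e^\rho=\tan(\tfrac\pi4+\theta). \tag{7}$$
In particular $\theta<\pi/4$.

### 4.2 A differential identity

Write $L=A_N+V_N$, where $A_N$ is the rounding of $A$ from §3 and $V_N=V+A-A_N$. Then $\|V_N\|\le v_N:=v+d/N$. On $\operatorname{Dom}A$ we have
$$A_NG-GA_N=GV_N-V_N^*G.$$
So $e^{itA_N}Ge^{-itA_N}$ is strongly $C^1$, with derivative $ie^{itA_N}(GV_N-V_N^*G)e^{-itA_N}$.

For $n\in\{2,4\}$ and a unit vector $z$, put
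$$\tau=\tanh(nX/2)=1-2(1+G^n)^{-1},\qquad z_t=e^{-itA_N}z,\qquad r(t)=\langle\tau z_t,z_t\rangle.$$
Since $\tau$ interchanges $\mathcal H_+$ and $\mathcal H_-$, the function $r$ is high-pass by (6). Also $|r|\le\|\tau\|=\tanh(n\rho/2)<1$, and $\sup_z|r(0)|=\|\tau\|$.

For $0\le j\le n$ define
$$u_j=2G^j(1+G^n)^{-1}z_t=(1+\tau)^{j/n}(1-\tau)^{1-j/n}z_t.$$
The rules for differentiating products and inverses give
$$r'=\frac i2\sum_{j=0}^{n-1}\langle(GV_N-V_N^*G)u_{n-1-j},u_j\rangle
=-\operatorname{Im}\sum_{j=1}^n\langle V_Nu_{n-j},u_j\rangle. \tag{8}$$

In each part below we apply Lemma 5, take the supremum over $z$, and let $N\to\infty$. The operator $G$ does not depend on $N$.

### 4.3 Proof of (a)

Take $n=2$. Then
$$\|u_1\|^2+\|u_2\|^2=2(1+r),\qquad\|u_1\|^2+\|u_0\|^2=2(1-r). \tag{9}$$
By (8) and the Cauchy–Schwarz inequality,
$$|r'|\le v_N\bigl(\|u_1\|^2+\|u_0\|\|u_2\|\bigr)\le2v_N\sqrt{1-r^2}.$$
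So $\arcsin r$ is $2v_N$-Lipschitz. Lemma 5 and (7) give $2\theta=\arcsin\tanh\rho\le\pi v/d$. ∎

### 4.4 Proof of (b)

By (a), $\tanh\rho\le\sin\frac\pi{12}<\tan\frac\pi{12}$. Hence $\tanh2\rho<\sin\frac\pi6=\frac12$. Take $n=4$, so that $|r|\le\frac12$.

Fix $t$ and write $\langle T\rangle=\langle Tz_t,z_t\rangle$. Introduce the commuting operators
$$w=\frac{\tau-r}{1-r^2},\qquad a=\frac{1+\tau}{1+r}=1+(1-r)w,\qquad b=\frac{1-\tau}{1-r}=1-(1+r)w.$$
Then $a,b\ge0$ and $\langle w\rangle=0$. With $m_j=\langle a^{j/2}b^{2-j/2}\rangle$,
$$\|u_j\|\|u_{4-j}\|=(1-r^2)\sqrt{m_jm_{4-j}}\le(1-r^2)\,\frac{m_j+m_{4-j}}2.$$
Sum over $j$ and use $\sqrt{ab}\,(a+b)\le ab+\frac14(a+b)^2$:
$$\begin{aligned}
\frac1{1-r^2}\sum_{j=1}^4\|u_j\|\|u_{4-j}\|
&\le\bigl\langle\sqrt{ab}\,(a+b)+\tfrac12(a+b)^2\bigr\rangle\\
&\le\bigl\langle(a+b)^2-\tfrac14(a-b)^2\bigr\rangle\\
&=4+(4r^2-1)\langle w^2\rangle\le4.
\end{aligned}$$
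By (8), $\operatorname{artanh}r$ is $4v_N$-Lipschitz. Lemma 5 gives $2\rho\le2\pi v/d$. ∎

### 4.5 Proof of (c)

Take $n=2$ and put $\eta=1-\|\tau\|^2=\cos^22\theta$. By (8), $|r'|\le v_N\|K\|_1$, where $\|\cdot\|_1$ is the trace norm and
$$K=\langle\cdot,u_1\rangle u_1+\langle\cdot,u_2\rangle u_0.$$

All inner products $\langle u_j,u_k\rangle$ are positive. Let $\alpha,\beta,\gamma\in[0,\pi/2)$ be the angles of the pairs $(u_1,u_2)$, $(u_1,u_0)$ and $(u_0,u_2)$, respectively. Put
$$p=\|u_1\|^2=\langle u_0,u_2\rangle,\qquad B=\|u_0\|\|u_2\|,\qquad s=1-r^2.$$
By (9), $B^2=p^2+4(s-p)$. Thus $B\cos\gamma=p$ and $B\sin\gamma=2\sqrt{s-p}$.

The operator $K$ has rank at most two. The sum of the squares of its two singular values is $p^2+B^2+2pB\cos\alpha\cos\beta$. Their product is
$$\|u_1\wedge u_2\|\,\|u_1\wedge u_0\|=pB\sin\alpha\sin\beta.$$
Therefore
$$\|K\|_1^2=p^2+B^2+2pB\cos(\alpha-\beta).$$

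Let $\omega=\min(\alpha,\beta,\gamma/2)$. Since $\alpha+\beta\ge\gamma$, we have $|\alpha-\beta|\ge\gamma-2\omega\ge0$. Hence
$$\begin{aligned}
\|K\|_1^2&\le4(s-p)+4p^2\cos^2\omega+8p\sqrt{s-p}\,\sin\omega\cos\omega\\
&\le4(s-p)+4p^2\cos^2\omega+4p\bigl(\sin^2\omega+(s-p)\cos^2\omega\bigr)\\
&=4\bigl(1-r^2-r^2p\cos^2\omega\bigr).
\end{aligned}$$

From $\sqrt{1-\tau^2}\ge\sqrt\eta$ we get $\langle u_1,u_2\rangle\ge\sqrt\eta\,(1+r)$. By (9),
$$p\cos^2\alpha=\frac{\langle u_1,u_2\rangle^2}{\|u_2\|^2}\ge\frac{\eta(1+r)}2.$$
Similarly $p\cos^2\beta\ge\eta(1-r)/2$. So $p\cos^2\omega\ge\eta(1+|r|)/2$.

The inequality $(1-|r|)^2(1+2|r|)\ge0$ is equivalent to $r^2(1+|r|)/2\ge(5r^2-1)/4$. Combining these estimates,
$$|r'|\le2v_N\sqrt{\mu-\nu r^2},\qquad\mu=1+\frac\eta4,\quad\nu=1+\frac{5\eta}4.$$

Note that $\mu-\nu\|\tau\|^2=5\eta^2/4>0$. Apply Lemma 5 with $\Psi(x)=\nu^{-1/2}\arcsin(x\sqrt{\nu/\mu})$. Using $\arccos x\ge\frac\pi2(1-x)$ on $[0,1]$, we get
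$$\frac{\pi\kappa}2\ge\frac1{\sqrt\nu}\arccos\frac{\sqrt5\,\eta}{2\sqrt\mu}\ge\frac\pi{2\sqrt\nu}\Bigl(1-\frac{\sqrt5}2\eta\Bigr).$$
If $\eta<1/4$, this gives
$$\kappa^2\ge(1-\sqrt5\,\eta)(1-\tfrac54\eta)\ge1-4\eta.$$
If $\eta\ge1/4$, the inequality $\kappa^2\ge1-4\eta$ is trivial. So $\cos2\theta\ge\frac12\sqrt{1-\kappa^2}$ in all cases. Finally, $\|G\|\le2\cosh\rho=2/\cos2\theta$. ∎

### 4.6 The endpoint

Let $\|V\|=d/2$ and $\lambda\notin\mathbb R$. For $0<s<1$, part (c) and $\|G^{1/2}\|\|G^{-1/2}\|=\|G\|$ give
$$\|(A+sV-\lambda)^{-1}\|\le\frac4{|\operatorname{Im}\lambda|\sqrt{1-s^2}}.$$
Thus $\|(1-s)V(A+sV-\lambda)^{-1}\|\to0$ as $s\to1$. By the Neumann series, $\lambda\notin\sigma(A+V)$. ∎

## 5. Proof of Theorem 3

**Lemma 6.** *Let $B$ be self-adjoint and let $B'=B+W$ with $W$ bounded and self-adjoint. If the Borel sets $\Delta,\Delta'$ are at distance at least $\delta>0$, then*
$$\arcsin\|E_{B'}(\Delta')E_B(\Delta)\|\le\frac{\pi\|W\|}{2\delta}.$$

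*Proof.* Use §3 with $\delta$ in place of $d$. Take unit vectors $x\in\operatorname{Ran}E_B(\Delta)$ and $x'\in\operatorname{Ran}E_{B'}(\Delta')$. The curve $x(t)=e^{itB'_N}e^{-itB_N}x$ is $C^1$ and lies on the unit sphere. Its speed is at most
$$\|B'_N-B_N\|\le\ell:=\|W\|+2\delta/N.$$

By (6), $r(t)=\operatorname{Re}\langle x(t),x'\rangle$ is high-pass. The quantity $\arccos r(t)$ is the geodesic distance on the sphere from $x(t)$ to $x'$. Hence $\arcsin r$ is $\ell$-Lipschitz. Lemma 5 gives
$$\arcsin|\operatorname{Re}\langle x,x'\rangle|\le\frac{\pi\ell}{2\delta}.$$
Let $N\to\infty$ and take the supremum over $x$ and $x'$. ∎

*Proof of Theorem 3.* For $0\le s\le1$, let $Q_s$ be the spectral projection of $A+sV$ for the open $d/2$-neighbourhood of $\sigma_+$. The spectrum of $A+sV$ lies within distance $v$ of $\sigma(A)$. So Lemma 6 gives
$$\|Q_s-Q_{s'}\|\le\|Q_sQ_{s'}^\perp\|+\|Q_s^\perp Q_{s'}\|\le\frac{\pi v|s-s'|}{d-2v}.$$
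Thus $s\mapsto Q_s$ is norm continuous, and $Q_0=P$.

Put $J=2P-1$ and $S=2Q_s-1$. Since $S$ commutes with $A+sV$,
$$SAS=A+s(V-SVS).$$
Apply Lemma 6 with $B=A$, $B'=SAS$, $\Delta=\sigma_+$ and $\Delta'=\sigma_-$. Here $E_{B'}(\sigma_-)=SP^\perp S$ and $\|W\|\le2v$. With $\vartheta=\pi v/(2d)<\pi/4$ we obtain
$$\|P^\perp SP\|\le\sin2\vartheta.$$

The unitary operator $U=JS$ satisfies
$$\|U-U^*\|=2\|P^\perp SP\|,\qquad\|1-U\|=2\|P-Q_s\|.$$
So every $e^{i\phi}\in\sigma(U)$ has $|\sin\phi|\le\sin2\vartheta$. Therefore
$$\|P-Q_s\|=\max_{e^{i\phi}\in\sigma(U)}|\sin(\phi/2)|\ \in\ [0,\sin\vartheta]\cup[\cos\vartheta,1].$$
These two intervals are disjoint. The left side is continuous in $s$ and vanishes at $s=0$. Hence $\|P-Q_1\|\le\sin\vartheta$. ∎

## 6. Sharpness and applications

**Equality in Theorems 2(b) and 3.** By scaling, it suffices to treat $d=1$. Let $\mathcal H=L^2(\mathbb R/2\pi\mathbb Z)$, $A=-i\partial_x$ and $(Ju)(x)=u(x+\pi)$. Then $\sigma_+=2\mathbb Z$ and $\sigma_-=2\mathbb Z+1$.

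Let $\varphi(x)=\pi/2-|x|$ on $[-\pi,\pi]$, extended periodically. Then $\varphi(x+\pi)=-\varphi(x)$ and $|\varphi'|=1$ almost everywhere. For $\zeta\in\mathbb C$,
$$e^{-\zeta\varphi}Ae^{\zeta\varphi}=A-i\zeta\varphi'.$$

- For $\zeta=v$, the perturbation $V=-iv\varphi'$ is $J$-self-adjoint and has norm $v$. The metric is $G=e^{2v\varphi}$, so $\|G\|=e^{\pi v}$.
- For $\zeta=iv$, the perturbation $V=v\varphi'$ is self-adjoint and has norm $v$. We have $2Q-1=e^{-2iv\varphi}J$, so $\|P-Q\|=\frac12\|1-e^{-2iv\varphi}\|_\infty=\sin(\pi v/2)$.

**The threshold and Theorem 2(c).** On $\mathbb C^2$ let
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A=\frac d2J,\qquad V=\begin{pmatrix}0&v\\-v&0\end{pmatrix}.$$
Then $L^2=d^2/4-v^2$. For $v<d/2$ the metric is $G=JL/\sqrt{d^2/4-v^2}$, and (7) gives $\cos2\theta=\sqrt{1-4v^2/d^2}$. For $v=d/2$, $L$ is a nonzero nilpotent, so it is not similar to a self-adjoint operator. For $v>d/2$ its eigenvalues are non-real.

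**Harmonic oscillators.** Let $W\in L^\infty(\mathbb R^n)$ satisfy $W(-x)=\overline{W(x)}$ and $\|W\|_\infty<1$. With $J$ the parity and $A=-\Delta+|x|^2$, we have $d=2$. So $-\Delta+|x|^2+W$ has real spectrum and a Riesz basis of eigenfunctions, in every dimension. The similarity has condition number at most $\tan\bigl(\frac\pi4(1+\|W\|_\infty)\bigr)$. The general theorem of [4] requires $W$ to be imaginary and $\|W\|_\infty<2/\pi$.

**An unbounded perturbation.** Let $A=-\Delta$ on the unit sphere $S^2\subset\mathbb R^3$, and let $(Ju)(x)=u(-x)$. The eigenvalue $l(l+1)$ has parity $(-1)^l$. Since
$$|l(l+1)-m(m+1)|=|l-m|(l+m+1),$$
the function $g(l(l+1))=l+\frac12$ is a gap function.

Let $\xi$ be a real, divergence-free $C^1$ tangent field with $\xi(-x)=\xi(x)$ as vectors in $\mathbb R^3$. Then $V=\xi\cdot\nabla$ is skew-symmetric and anticommutes with $J$, so $JV$ is symmetric. Also $\|Vu\|\le\|\xi\|_\infty\|Ru\|$. By Theorem 1(b), $-\Delta+\xi\cdot\nabla$ is similar to a self-adjoint operator whenever $\|\xi\|_\infty<1$.
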